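\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title[Mean subtree order under edge contraction]{Sharp bounds for the mean subtree order of graphs under edge contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jamison's contraction conjecture, whose proof was completed by R.~Wang, says that contracting an edge of a tree lowers the mean subtree order by at least $\frac13$. Cambie, Jooken and Wagner conjectured the same for all connected graphs. We extend the theorem from trees to block graphs and, for block graphs other than paths, replace $\frac13$ by the best possible bound for each order. We also disprove the general conjecture: contracting a pendant edge of a unicyclic graph of order $n$ can raise the mean by an amount linear in $n$. The bound $\frac13$ does hold for every bridge with at least $16\sqrt n$ vertices on each side, and the order $\sqrt n$ is optimal.
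\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $G$ be a connected simple graph of order $n$. A subtree of $G$ is a subgraph, not necessarily induced, that is a tree. The mean subtree order, or global mean, $\mu_G$ is the average order of the subtrees, and the local mean $\mu_G(v)$ is the average over those containing the vertex $v$. Given an edge $e$, let $G^*$ be the simple graph obtained by contracting $e$, and write
\[
\Delta=\mu_G-\mu_{G^*}.
\]

These means were introduced for trees by Jamison \cite{J83,J84}, who conjectured that $\Delta\ge\frac13$ for every edge of a tree. Paths give equality. Luo, Xu, Wagner and H.~Wang \cite{LXWW} proved the conjecture for edges on pendant paths, and R.~Wang \cite{W} proved that $\Delta>\frac13$ for all other edges. Chin, Gordon, MacPhee and Vincent \cite{CGMV} carried the invariant over to graphs. Among connected graphs of given order, it is now known to be smallest for the path \cite{CJW} and largest for the complete graph \cite{CJW,CJLM}. Cambie, Jooken and Wagner showed that Jamison's monotonicity results do not extend to general graphs, but conjectured that $\Delta\ge\frac13$ does (\cite{CJW}, Conjecture 1.8), drawing particular attention to bridges.

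Our first result extends the theorem for trees to \emph{block graphs}, the connected graphs all of whose blocks are complete, and puts it in an optimal form. The \emph{thread} of a bridge $e$ is the maximal path through $e$ whose inner vertices have degree $2$ in $G$. It is \emph{pendant} if it ends in a leaf and \emph{internal} otherwise, and its length is its number of edges. Attaching two leaves to one end of a path gives a \emph{fork}, and doing so at both ends gives a \emph{double fork}. In either case the path is called the \emph{handle}. Put
\[
\alpha(l)=\frac{4(l^2+5l+12)}{3(l^2+7l+4)(l^2+9l+12)},\qquad
\beta(l)=\frac{8(l^2+11l+44)}{3(l^2+13l+26)(l^2+15l+40)}.
\]

\begin{thm}\label{thm:main}
Let $G$ be a block graph that is not a path, and let $e$ be an edge.
\begin{enumerate}
\item If $e$ lies in a triangle, then $\Delta>\frac12$.
\item If $e$ lies on a pendant thread of length $l$, then $\Delta\ge\frac13+\alpha(l)$, with equality if and only if $G$ is the fork of order $l+3$.
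\item If $e$ lies on an internal thread of length $l$, then $\Delta\ge\frac13+\beta(l)$, with equality if and only if $G$ is the double fork of order $l+5$.
\end{enumerate}
\end{thm}

For example, $\Delta\ge\frac25$ whenever both ends of $e$ have degree at least $3$. In terms of the order we obtain the following. Its last inequality is the best possible form of the theorem in \cite{W}.

\begin{cor}\label{cor:order}
Every edge of a block graph $G$ satisfies $\Delta\ge\frac13$, with equality if and only if $G$ is a path. If $G$ is not a path and $n\ge4$, then
\[
\Delta\ge\tfrac13+\alpha(n-3).
\]
If $n\ge6$ and $e$ does not lie on a pendant thread, then
\[
\Delta\ge\tfrac13+\beta(n-5).
\]
Equality holds exactly for the handle edges of the fork and of the double fork, respectively.
\end{cor}

For trees with many leaves, the constant $\frac13$ improves to almost $\frac12$. By the next theorem and Proposition \ref{prop:threshold}, the change takes place at $2\log_2n+O(1)$ leaves.

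\begin{thm}\label{thm:leaves}
Let $G$ be a block graph in which $\lambda$ vertices are not cut vertices. Then every edge satisfies $\Delta>\frac12-n\,2^{-\lambda/2-1}$.
\end{thm}

Beyond block graphs, the conjecture of Cambie, Jooken and Wagner is false, and one cycle is enough to break it. For bridges, we determine the order of magnitude of the failure.

\begin{thm}\label{thm:general}
Say that a bridge has \emph{depth} $k$ if the smaller of its two sides has $k$ vertices.
\begin{enumerate}
\item A bridge of depth $k$ in a connected graph of order $n$ satisfies $\Delta\ge\frac13-8n/k^2$. If $k\ge16\sqrt n$, then $\Delta\ge\frac13$, with equality only for paths.
\item There is a constant $\gamma>0$ such that, whenever $1\le k\le\gamma\sqrt n$, some unicyclic graph of order $n$ has a bridge of depth $k$ with $\Delta\le-\gamma n/k^2$. For a pendant edge, one can achieve $\Delta=-n/450+O(1)$.
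\item There are $2$-connected chordal graphs of arbitrarily large order $n$ having an edge with $\Delta=-\Omega(n)$.
\end{enumerate}
\end{thm}

Contracting a bridge creates no parallel edges, so part (2) does not depend on how such edges are treated. Its construction borrows from Cameron and Mol \cite{CM} the device of attaching many leaves to two vertices of a long cycle.

Our treatment of bridges rests on an identity that expresses $\Delta-\frac13$ through the slack in one inequality from \cite{LXWW} and one from \cite{W}. The latter is the first assertion below in the case of trees. We extend it to block graphs and double its constant away from the leaves.

\begin{lem}\label{lem:local}
Let $G$ be a block graph with $N_G$ subtrees, of which $N_v$ contain $v$. Then
\[
\mu_G(v)-\mu_G\ge\frac13\left(\frac{N_G}{N_v}-1\right).
\]
If $\deg(v)\ge2$, then $\frac13$ can be replaced by $\frac23$.
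\end{lem}

\section{Auxiliary Inequalities}\label{sec:aux}

Let $H$ be a connected graph with root $v$. Let $a$ be the number of subtrees containing $v$, and $\rho$ their total number of edges. Let $m$ be the number of subtrees avoiding $v$, and $\sigma$ their total order. Write $\mu_v=1+\rho/a$ for the local mean and $r=m/a$. Define
\begin{equation}\label{eq:def}
\begin{gathered}
D=a^2-a+m-3\rho,\qquad t=m(3\mu_v-1-r)-3\sigma,\\
c=3\sigma-m(a+1)+Da.
\end{gathered}
\end{equation}
For trees, $D\ge0$ is Lemma 3.1 of \cite{LXWW} and $t\ge0$ is Lemma 1.3 of \cite{W}. Since $3\mu_v-1-r=a+1-D/a$, we have
\begin{equation}\label{eq:tc}
t=D(a-r)-c.
\end{equation}

The \emph{extension} of $H$ is obtained by attaching a leaf to $v$ and making it the root. This changes $(a,m,\rho,\sigma)$ into $(a+1,m+a,\rho+a,\sigma+\rho+a)$, and substitution shows that \emph{$D$ and $c$ are invariant under extension}. Call $H$ \emph{trivial} if it is a single vertex and \emph{branching} if $\deg(v)\ge2$. As in \cite{W}, $P_{2,2}$ is the path of order $3$ rooted at its centre. It has $(a,m,D,t)=(4,2,2,3)$.

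Every connected rooted graph satisfies
\begin{gather}
|H|\le a,\qquad m\le\rho\le\min\left\{\tbinom a2,\ (|H|-1)a\right\},\qquad 0\le D\le a^2,\label{eq:basic}\\
t\ge-8|H|a.\label{eq:tgen}
\end{gather}
In particular, $\mu_v\le(a+1)/2$. If $H$ is branching, then $a\ge4$, with equality only for $P_{2,2}$, and
\begin{equation}\label{eq:D}
D\ge\widehat D+\max\left\{m-\tfrac a2,\ \left(\tfrac{3a}2-1\right)\left(\tfrac a2-m\right)\right\},\quad\text{where }\widehat D=\tfrac14a(a-2).
\end{equation}
Thus $D\ge\widehat D\ge a^2/8$ in this case. If $H$ is a block graph, then
\begin{equation}\label{eq:t}
t\ge0,\qquad\text{and}\qquad t\ge m(1+r)\ \text{ if $H$ is branching}.
\end{equation}
This is Lemma \ref{lem:local}, because $\mu_v-\mu_H=(m\mu_v-\sigma)/(a+m)$.

We also need to count the subtrees meeting a block $B$ of a block graph. For $u\in B$, let $H_u$ be the component containing $u$ once the edges of $B$ are deleted. Root it at $u$, and let $a_u$ and $\mu_u$ be its parameter $a$ and its local mean. Put $\tau_0=0$ and $\tau_i=i^{i-2}$ for $i\ge1$. For $X\subseteq V(B)$ and $h\ge0$, let
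\[
P_h(X)=\sum_{Z\subseteq X}\tau_{|Z|+h}\prod_{u\in Z}a_u,
\]
and for nonempty $X$ let
\[
\nu_h(X)=\sum_{u\in X}p_h(u)\mu_u,\qquad\text{where } p_h(u)=\frac{a_uP_{h+1}(X-u)}{P_h(X)}.
\]
Let $W\subseteq V(B)\setminus X$ have $h$ elements, and consider the subtrees that meet $B$ in a nonempty set lying between $W$ and $W\cup X$. By Cayley's formula, there are $P_h(X)\prod_{w\in W}a_w$ of them, and their mean order is $\nu_h(X)+\sum_{w\in W}\mu_w$. We have
\begin{equation}\label{eq:clique}
P_{h+1}(X)\ge2P_h(X)\quad\text{and}\quad\nu_{h+1}(X)\ge\nu_h(X)
\end{equation}
if $h=1$ and $|X|\ge1$, and also if $h=0$ and $|X|\ge2$.

The proofs of \eqref{eq:basic}--\eqref{eq:clique} are postponed to Section \ref{sec:ineq}.

\section{Proof of the Main Result}

\subsection{An identity for bridges}\label{sec:identity}

In this subsection $G$ is any connected graph. First take two rooted graphs, with parameters indexed by $1$ and $2$, and identify their roots. The resulting graph has $F=a_1a_2+m_1+m_2$ subtrees, of total order $R=a_1a_2+a_1\rho_2+a_2\rho_1+\sigma_1+\sigma_2$. Eliminating $\rho_i$ and $\sigma_i$ by \eqref{eq:def} gives
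\begin{equation}\label{eq:glue}
3R=(a_1+a_2+1)F-(D_1+D_2)(a_1+a_2)+c_1+c_2.
\end{equation}

Now let $e$ be a bridge whose thread has ends $v_1,v_2$ and length $l$, and put $L=l-1$. Deleting the edges and inner vertices of the thread leaves two rooted graphs $(H_1,v_1)$ and $(H_2,v_2)$, each trivial or branching. From now on the index $i$ refers to $H_i$, and $i'=3-i$. The graph $G-V(H_i)$, rooted at the neighbour of $v_i$, is the $L$-fold extension of $H_{i'}$. Its parameters $a$ and $m$ are
\[
j_i=a_{i'}+L,\qquad \overline m_i=m_{i'}+La_{i'}+\tbinom L2.
\]
Put $s=a_1+a_2+L=a_i+j_i$ and
\[
K_i=j_i^2-\overline m_i=a_{i'}^2-m_{i'}+La_{i'}+\tbinom{L+1}2.
\]
By \eqref{eq:basic}, $K_i\ge\binom{j_i+1}2$.

Gluing $H_1$ to the $L$-fold extension of $H_2$ gives $G^*$, and gluing it to the $l$-fold extension gives $G$. These graphs therefore have
\[
N^*=a_i(j_i+r_i)+\overline m_i=a_1a_2+m_1+m_2+L(a_1+a_2)+\tbinom L2
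\]
and $N=N^*+s$ subtrees, respectively. By \eqref{eq:glue} and the invariance of $D$ and $c$,
\[
3\Delta-1=\sum_{i=1}^2\left(\frac{D_is-c_i}{N^*}-\frac{D_i(s+1)-c_i}{N}\right)=\sum_{i=1}^2\frac{D_i(s^2-N^*)-sc_i}{NN^*}.
\]
Since $s^2-N^*-s(a_i-r_i)=K_i+j_ir_i$, substituting \eqref{eq:tc} yields
\begin{equation}\label{eq:identity}
\Delta=\frac13+\frac{\Phi}{3NN^*},\qquad \Phi=\Phi_1+\Phi_2,\qquad \Phi_i=st_i+D_i(K_i+j_ir_i).
\end{equation}
If $H_i$ is trivial, then $\Phi_i=0$. If it is a branching block graph, then $\Phi_i>0$ by \eqref{eq:D} and \eqref{eq:t}. This already recovers the theorem for trees.

\subsection{Edges in triangles}

For the rest of this section, $G$ is a block graph. Let $e=uw$ lie in a block $B$ with $X=V(B)\setminus\{u,w\}\neq\emptyset$. We omit $X$ from the notation. Root $G^*$ at the new vertex $v$, and let $a,m,\sigma,r,\mu_v$ be its parameters. Then
\[
a=a_ua_wP_1,\qquad \mu_v=\mu_u+\mu_w-1+\nu_1.
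\]
The subtrees of $G$ avoiding $u$ and $w$ are those of $G^*$ avoiding $v$. By \eqref{eq:clique}, the number of the others is
\[
A=(a_u+a_w)P_1+a_ua_wP_2\ge(a_u+a_w+2a_ua_w)P_1.
\]
As $\nu_2\ge\nu_1$, their total order is at least
\[
A(\mu_v+1)-(a_u\mu_w+a_w\mu_u)P_1\ge A\left(\mu_v+\tfrac12\right),
\]
where we used $\mu_u\le(a_u+1)/2$ and $\mu_w\le(a_w+1)/2$.

Let $g=\mu_v-\sigma/m$. By \eqref{eq:t}, $g\ge\frac13(1+r)$, and $g\ge\frac23(1+r)$ if $\deg(v)\ge2$. Whenever $A\ge\kappa a$ with $\kappa>0$, we get
\[
\Delta\ge\frac{\kappa(g+\frac12)}{\kappa+r}-\frac g{1+r}=\frac1{\kappa+r}\left(\frac\kappa2+(\kappa-1)\frac{rg}{1+r}\right).
\]
If $\deg(v)\ge2$, then $\kappa=2$ gives $\Delta\ge(1+\frac23r)/(2+r)>\frac12$. If $\deg(v)=1$, then $a_u=a_w=1$, and $\kappa=4$ gives $\Delta\ge(2+r)/(4+r)>\frac12$. This proves part (1) of Theorem \ref{thm:main}.

\subsection{A reduction for bridges}

We return to the notation of Section \ref{sec:identity}. Since $G$ is not a path, we may assume that $H_1$ is branching.

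One case is treated separately: $H_2$ is trivial, $l=1$ and $m_1<a_1/2$. Here $N^*=a_1(1+r_1)$ and $N=2a_1+1+m_1<\frac{11}4a_1$. By \eqref{eq:t}, \eqref{eq:D} and $\frac32a_1-1\ge a_1+1$,
\[
\frac{\Phi}{1+r_1}\ge(a_1+1)m_1+D_1\ge(a_1+1)\frac{a_1}2+\widehat D_1=\frac34a_1^2.
\]
Hence $\Delta-\frac13>\frac1{11}=\alpha(1)$. We exclude this case from now on.

In what follows, sums run over the $i$ for which $H_i$ is branching. Let $\widehat K_i$, $\widehat N$ and $\widehat N^*$ arise from $K_i$, $N$ and $N^*$ by substituting $m_i=a_i/2$ for all these $i$. Put
\[
\widehat\Phi=\sum_i\left(\tfrac34sa_i+\widehat D_i\big(\widehat K_i+\tfrac12j_i\big)\right),\qquad y_i=\max\left\{m_i-\tfrac12a_i,\,0\right\},\qquad Y=\sum_iy_i.
\]
If $H_2$ is trivial, set $y_2=\widehat D_2=0$.

\begin{claim}\label{claim:reduce}
We have $N\le\widehat N+Y$, $N^*\le\widehat N^*+Y$ and $\Phi\ge\widehat\Phi+2sY+Y^2$.
\end{claim}

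\begin{proof}
Only the last inequality needs an argument. We first show that, for branching $H_i$,
\begin{equation}\label{eq:side}
\Phi_i\ge\tfrac34sa_i+\widehat D_i\left(K_i+\tfrac12j_i\right)+y_iK_i+s\left(2y_i+y_i^2/a_i\right).
\end{equation}
We drop the index. If $m\ge a/2$, this follows from $r\ge\frac12$, $D\ge\widehat D+y$ and $t\ge m(1+r)=\frac34a+2y+y^2/a$. Otherwise $y=0$, $j\ge2$ and $r=\frac12-\varepsilon$ with $\varepsilon>0$. Then $t\ge a(\frac34-2\varepsilon)$ and $D\ge\widehat D+\frac54a^2\varepsilon$, as $a\ge4$. So the left side of \eqref{eq:side} exceeds the right by at least
\[
\varepsilon\left(\tfrac54a^2K-2(a+j)a-\widehat Dj\right)\ge\varepsilon a^2\left(\tfrac58j(j+1)-2-\tfrac34j\right)>0.
\]

Summing \eqref{eq:side} and using $K_i\ge\widehat K_i-y_{i'}$, we obtain
\[
\Phi\ge\widehat\Phi+\sum_iy_i\big(K_i-\widehat D_{i'}\big)+2sY+s\sum_iy_i^2/a_i.
\]
Here $K_i\ge j_i^2/2\ge a_{i'}^2/2\ge\widehat D_{i'}$, and the last term is at least $Y^2$ by the Cauchy--Schwarz inequality.
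\end{proof}

\subsection{Comparison with forks}

Let $\Phi_0,N_0^*,N_0$ be the values of $\Phi,N^*,N$ when each branching $H_i$ is replaced by $P_{2,2}$. They are listed below, together with a constant $\theta$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{thread}&\Phi_0&N_0^*&N_0&\theta\\\hline
\text{pendant}&l^2+5l+12&\frac12(l^2+7l+4)&\frac12(l^2+9l+12)&8\\
\text{internal}&2(l^2+11l+44)&\frac12(l^2+13l+26)&\frac12(l^2+15l+40)&12
\end{array}
\]
Thus the fork and the double fork attain the bounds in Theorem \ref{thm:main}. Both $\alpha$ and $\beta$ are multiples of a quotient $f/(f_1f_2)$ with $0<f_1,f_2<2f$ and $f_1',f_2'>f'>0$. Their logarithmic derivatives are therefore negative, so they decrease strictly from $\alpha(1)=\frac1{11}$ and $\beta(1)=\frac1{15}$.

\begin{claim}\label{claim:scale}
There are $\kappa\ge1$ and $x\ge0$ such that
\[
\Phi\ge\kappa^2\left(\Phi_0+\theta x+\tfrac13x^2\right),\qquad N^*\le\kappa(N_0^*+x),\qquad N\le\kappa(N_0+x).
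\]
If some $a_i>4$, then $x>0$ or the last inequality is strict.
\end{claim}

\begin{proof}
For a pendant thread, write $a=a_1=4\kappa$ and $Y=\kappa x$. Then
\begin{gather*}
\widehat\Phi=\tfrac18a^2(l^2+2l+6)-\tfrac14al(l-1)\ge\kappa^2\Phi_0,\\
\widehat N^*=a\left(l+\tfrac12\right)+\tbinom l2\le\kappa N_0^*,\qquad
\widehat N=a\left(l+\tfrac32\right)+\tbinom{l+1}2\le\kappa N_0,
\end{gather*}
and the last inequality is strict if $a>4$. Since $s\ge4\kappa$, Claim \ref{claim:reduce} gives the statement.

For an internal thread, write $S=a_1+a_2=8\kappa$, $Q=a_1a_2=\kappa(16+z)$ and $Y=\kappa y$. As $a_1,a_2\ge4$, we have $z\ge0$, with equality only if $a_1=a_2=4$. First,
\[
\widehat N^*=Q+S\left(L+\tfrac12\right)+\tbinom L2\le\kappa(N_0^*+z),
\]
and in the same way $\widehat N\le\kappa(N_0+z)$. Next, $\widehat K_i+\frac12j_i=a_{i'}^2+La_{i'}+\frac12L(L+2)$, so
\begin{align*}
4\widehat\Phi&=3S(S+L)+2Q^2-2QS+L(QS-4Q)+\tfrac12L(L+2)(S^2-2Q-2S)\\
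&\ge2Q^2+(L-2)QS+\tfrac14(L^2-2L+12)S^2-L(L-1)S,
\end{align*}
where we used $4Q\le S^2$ twice. Applying $S\le8\kappa^2$ to the last term gives
\[
\widehat\Phi/\kappa^2\ge2L^2+26L+112+(12+2L)z+\tfrac12z^2\ge\Phi_0+12z+\tfrac12z^2.
\]
Moreover, $2sY+Y^2\ge\kappa^2(16y+y^2)$ and $\frac12z^2+y^2\ge\frac13(y+z)^2$. By Claim \ref{claim:reduce}, we can take $x=y+z$.
\end{proof}

Let $\omega=\Phi_0/(N_0N_0^*)$, which is $3\alpha(l)$ or $3\beta(l)$, so $\omega<\frac13$. The table shows that $2\Phi_0\le\theta N_0^*$ for all $l\ge1$, whence $\omega(N_0+N_0^*)<\theta$. Comparing coefficients, we find
\[
\Phi_0+\theta x+\tfrac13x^2\ge\omega(N_0+x)(N_0^*+x),
\]
strictly if $x>0$. By Claim \ref{claim:scale}, $\Phi/(NN^*)\ge\omega$, with equality only if each branching $H_i$ is $P_{2,2}$. In view of \eqref{eq:identity}, Theorem \ref{thm:main} is proved.

\subsection{Order and number of leaves}

\begin{proof}[Proof of Corollary \ref{cor:order}]
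For paths, $\Phi=0$. In any other block graph, pendant threads have $l\le n-3$ and internal threads have $l\le n-5$. The functions $\alpha$ and $\beta$ are strictly decreasing and less than $\frac16$, and
\[
\frac{\beta(l)}{\alpha(l+2)}=\frac{l^2+11l+44}{l^2+9l+26}\cdot\frac{l^2+13l+34}{l^2+13l+26}\cdot\frac{2(l^2+11l+22)}{l^2+15l+40}>1.
\]
All statements now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
The bound is trivial for paths and follows from Theorem \ref{thm:main} for edges in triangles. So let $e$ be a bridge, with $H_1$ branching and $a_1\ge a_2$. Deleting any set of non-cut vertices of $G$ from a branching $H_i$ leaves a connected graph containing $v_i$. Hence $a_1a_2\ge2^\lambda$ for an internal thread and $a_1\ge2^{\lambda-1}$ for a pendant one. In both cases $a_1\ge2^{\lambda/2}$.

Drop the index $1$ and put $q=n-|H|$. By \eqref{eq:t} and $D\le a^2$,
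\[
\Phi\ge sar(1+r)+D\left(\tbinom{j+1}2+jr\right)\ge\tfrac12D(j+r)(j+r+1).
\]
By \eqref{eq:basic}, $\overline m+j\le qj$, so $N^*\le(a+q)(j+r)$ and $N\le(a+q)(j+r+1)$. Also, $D\ge a^2-3|H|a$. Therefore
\[
6\left(\Delta-\frac13\right)\ge\frac D{(a+q)^2}\ge\frac D{a^2}-\frac{2q}a>1-\frac{3n}a.\qedhere
\]
\end{proof}

The constant $\frac12$ cannot be raised, since the star of order $n$ has mean $\frac{n+1}2+o(1)$. The number of leaves needed is also correct.

\begin{prop}\label{prop:threshold}
If $\lambda\ge4$ and $2^\lambda=o(n^2)$, then some tree with $n$ vertices and $\lambda$ leaves has an edge with $\Delta=\frac13+O(2^\lambda/n^2)$.
\end{prop}

\begin{proof}
Join the centres of stars with $\lfloor\lambda/2\rfloor$ and $\lceil\lambda/2\rceil$ leaves by a thread. Then $s=O(n)$, $r_i<1$, $D_i=O(2^\lambda)$ and $t_i=O(\lambda^2)$, so $\Phi=O(2^\lambda n^2)$. On the other hand, $N>N^*\ge\binom L2\sim n^2/2$.
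\end{proof}

\section{General Connected Graphs}

We prove the three parts of Theorem \ref{thm:general} in turn.

\subsection{The lower bound}

We use \eqref{eq:identity}. The graph $G-V(H_i)$ contains a side of $e$, so $j_i\ge k$. If $H_i$ is branching, then $D_i\ge a_i^2/8$ and $|H_i|\le\min\{n,a_i\}$. Hence \eqref{eq:tgen} gives
\[
\Phi_i\ge\tfrac1{16}a_i^2j_i^2-8|H_i|a_i(a_i+j_i)\ge a_i^2\left(\tfrac1{16}j_i^2-8n-8j_i\right).
\]
Since $NN^*\ge a_i^2j_i^2$ and $k\le n/2$, we get
\[
\frac{\Phi_i}{3NN^*}\ge-\frac83\left(\frac n{k^2}+\frac1k\right)\ge-\frac{4n}{k^2},
\]
and the first assertion follows. If $k\ge16\sqrt n$, then $k^2\ge256n\ge512k$. Thus $j_i^2/32\ge8n$ and $j_i^2/32>8j_i$, so $\Phi_i>0$ for every branching $H_i$. This proves part (1).

\subsection{Unicyclic counterexamples}

Let $n$ be large, $k\le n/2$ and $p=\lfloor(n-k)/10\rfloor$. Take a cycle of length $8p$ with two vertices, the \emph{hubs}, that divide it into arcs of lengths $2p$ and $6p$. Attach $f=n-k-8p$ leaves to the hubs, at least $p$ to each. Call this graph $H$, and root it at the midpoint $v$ of the short arc.

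A subtree of $H$ containing both hubs is given by an arbitrary set of leaves and a \emph{gap}, that is, a nonempty run of consecutive edges deleted from one arc. A gap of length $i$ removes $i-1$ vertices. There are $p^2$ gaps that remove $v$, and their mean length is $p+1$. Every other gap lies in one of three paths, of lengths $p$, $p$ and $6p$. A path of length $h$ contains $\binom{h+1}2$ gaps, of total length $\binom{h+2}3$. So there are $19p^2+4p$ other gaps, and their mean length is $\frac{109}{57}p+O(1)$.

At most $(8p)^22^{f-p}+f$ subtrees miss a hub, which is exponentially small compared with $2^f$. Consequently,
\[
r=\frac1{19}+O\left(\frac1p\right),\qquad \mu_v-\frac\sigma m=-\frac{52}{57}p+O(1).
\]

Form $G$ by attaching a pendant path of length $k$ at $v$, and let $e$ be its first edge. Then $e$ has depth $k$, and in \eqref{eq:identity}
\begin{gather*}
\Phi=(a+k)t+D\left(\tbinom{k+1}2+kr\right),\\
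N^*=a(k+r)+\tbinom k2,\qquad N=a(k+r+1)+\tbinom{k+1}2.
\end{gather*}
Here $a\ge4^p$, $0\le D\le a^2$ and $t/a=3r(\mu_v-\sigma/m)+O(1)$. Hence, uniformly in $k$,
\[
\Delta=\frac{r(\mu_v-\sigma/m)}{(k+r)(k+r+1)}+O(1)=-\frac{52p}{3(19k+1)(19k+20)}+O(1).
\]
For $k=1$ this is $-n/450+O(1)$. If $\gamma$ is small enough, then $1\le k\le\gamma\sqrt n$ forces both $n$ and $n/k^2$ to be large, and part (2) follows.

\subsection{Chordal counterexamples}

Start with an edge $e=uv$ and add $h$ vertices $z_1,\dots,z_h$ adjacent to $u$ and $v$. For each $i$, add four further vertices adjacent to $u$ and $z_i$. The resulting graph $G$ is a $2$-tree of order $5h+2$, so it is chordal and $2$-connected, and $G^*\cong G-v$. Put
\[
f_1=(1+x)^4+x(1+2x)^4+4x^2(1+2x)^3,\qquad f_2=f_1+x(1+2x)^4.
\]
Counted by order, the subtrees of $G-v$ containing $u$ have generating function $xf_1^h$. Indeed, $z_i$ is absent, joined directly to $u$, or joined to $u$ through one of its four further neighbours. The subtrees of $G$ containing $u$ have generating function
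\[
xf_1^h+x^2f_2^h+hx^2\left(f_1-(1+x)^4\right)f_2^{h-1},
\]
according as $v$ is absent, joined to $u$ by $e$, or joined to $u$ through some $z_i$. Only $O(17^h)$ subtrees avoid $u$. Since $f_1(1)=205$, $f_1'(1)=761$, $f_2(1)=286$ and $f_2'(1)=1058$, we obtain
\[
\Delta=\left(\frac{1058}{286}-\frac{761}{205}\right)h+O(1)=-\frac{378}{29315}\,h+O(1).
\]
This proves part (3).

\section{Proof of Inequalities}\label{sec:ineq}

We use the notation of Section \ref{sec:aux}. Two of the arguments join a subtree to the root along a path, an idea used for connected vertex sets by Vince \cite{V}.

\begin{lem}\label{lem:basic}
Every connected rooted graph satisfies \eqref{eq:basic}. If it is branching, then it satisfies \eqref{eq:D}, and $a\ge4$ with equality only for $P_{2,2}$.
\end{lem}

\begin{proof}
Put $q=|H|-1$. Each of $0,\dots,q$ is the number of edges of a subtree containing $v$. So $a\ge|H|$, and the $i$th smallest such subtree has at most $\min\{i-1,q\}$ edges. This gives the upper bounds on $\rho$.

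Given a subtree $T$ avoiding $v$, add a shortest path from $v$ to $T$ and mark the vertex at which it reaches $T$. Then $T$ consists of the marked vertex and its descendants. This is an injection into the subtrees containing $v$ with a marked vertex other than $v$, so $m\le\rho$. In particular, $D\le a^2$.

Let $H$ be branching. A spanning tree containing all edges at $v$ is the union of two nontrivial trees that share only $v$. By distributing edges between these two, we find at least two subtrees containing $v$ with $i$ edges whenever $0<i<q$. Hence $a\ge2q\ge4$. For $q=2$, $H$ is $P_{2,2}$ or the triangle, and the latter has $a=6$. Moreover,
\[
qa-\rho\ge q+2\sum_{i=1}^{q-1}(q-i)=q^2,
\]
so $\rho\le q(a-q)\le a^2/4$.

Next, $\rho\le am/2$. Indeed, a component $C$ of $H-v$ contributes $\frac12$ to $\rho/a$ and $1$ to $m$ if $|C|=1$. It contributes at most $\frac43$ and exactly $3$ if $|C|=2$, and at most $|C|$ and at least $2|C|$ if $|C|\ge3$. Substituting the last two bounds on $\rho$ into \eqref{eq:def} gives \eqref{eq:D}.

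Finally, every connected rooted graph arises from a trivial or branching one by repeated extension, so $D\ge0$.
\end{proof}

\begin{lem}
The inequalities \eqref{eq:clique} hold.
\end{lem}

\begin{proof}
Write $P_h=\sum_i\tau_{i+h}E_i$, where $E_i$ is the $i$th elementary symmetric polynomial in the $a_u$, $u\in X$. The sequence $(\tau_i)_{i\ge1}$ is log-convex, because $(x-2)\log x$ is convex. In particular, $\tau_{i+1}\ge3\tau_i$ for $i\ge2$. Thus
\[
P_2-2P_1\ge E_1-1,\qquad P_1-2P_0\ge1-E_1+E_2.
\]
The first bound is nonnegative if $|X|\ge1$. So is the second if $|X|\ge2$, since then $E_2\ge a_u(E_1-a_u)\ge E_1-1$.

It remains to show that $p_{h+1}(u)\ge p_h(u)$. Since
\begin{equation}\label{eq:odds}
\frac{p_h(u)}{1-p_h(u)}=a_u\frac{P_{h+1}(X-u)}{P_h(X-u)},
\end{equation}
we need $P_{h+1}^2\le P_hP_{h+2}$ for the set $X-u$, to which the $E_i$ now refer. Nonnegative triples $(x,y,z)$ with $y^2\le xz$ are closed under addition. The triples $(\tau_{i+h},\tau_{i+h+1},\tau_{i+h+2})E_i$ are of this kind unless $i=h=0$. For $h=0$, we combine the terms $i=0$ and $i=1$ into $(E_1,1+E_1,1+3E_1)$, which is of this kind because $E_1\ge1$.
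\end{proof}

We prove \eqref{eq:t} and \eqref{eq:tgen} by induction on the order. The trivial graph has $t=0$. An extension raises $a$ by $1$ and $r$ by at most $1$, so by \eqref{eq:tc} it does not decrease $t$. Thus only branching graphs need to be considered in the induction step.

Let $U$ be the set of vertices other than $v$ that share a block with $v$. Deleting the edges of these blocks splits $H-v$ into connected graphs $H_u$ rooted at $u\in U$, whose parameters we index by $u$. Let $m_0$ be the number of subtrees that avoid $v$ and meet $U$, and $\sigma_0$ their total order. Put $M=\sum_um_u=m-m_0$. By \eqref{eq:def},
\begin{equation}\label{eq:rec}
t=m_0(3\mu_v-1-r)-3\sigma_0+\sum_{u\in U}\big(t_u+3m_u(\mu_v-\mu_u)+m_u(r_u-r)\big),
\end{equation}
and by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_um_ur_u\ge M^2\Big/\sum_ua_u.
\end{equation}

\begin{lem}
Every rooted block graph satisfies \eqref{eq:t}.
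\end{lem}

\begin{proof}
Let $X_1,\dots,X_d$ be the vertex sets of the blocks at $v$, with $v$ removed. Then
\[
a=\prod_iP_1(X_i),\qquad m_0=\sum_iP_0(X_i),\qquad \mu_v=1+\sum_i\nu_1(X_i)=1+\sum_{u\in U}p_1(u)\mu_u.
\]
By \eqref{eq:odds}, $p_1(u)\ge a_u/(a_u+1)$, so $p_1(u)\mu_u\ge\mu_u-\frac12\ge\frac12$. As $|U|\ge2$, it follows that $\mu_u\le\mu_v-1$ for every $u\in U$. We also have $\nu_0(X_i)\le\mu_v-1$. For $|X_i|=1$ this is the previous inequality, and otherwise it follows from $\nu_0\le\nu_1$. Hence $\sigma_0\le m_0(\mu_v-1)$.

Next, $\sum_ua_u\le m_0\le a/2$. The first inequality is clear, and for $d=1$ the second is \eqref{eq:clique}. For $d\ge2$, put $x=P_0(X_1)\ge1$ and $y=m_0-x\ge1$. Since $P_1\ge1+P_0$, we get $a\ge(1+x)(1+y)\ge2(x+y)$.

By induction, $t_u\ge0$. Now \eqref{eq:rec} and \eqref{eq:cs} give
\[
t\ge2m_0+3M+\frac{2M^2}a-mr=m(1+r)+(m+M)\left(1-\frac{2m_0}a\right)\ge m(1+r).\qedhere
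\]
\end{proof}

For general graphs, weaker versions of these estimates remain true.

\begin{claim}\label{claim:general}
In every branching graph, $m_0\le a$ and $\sum_ua_u\le a$. Moreover, $a_u\le a/2$ and $\mu_u\le\mu_v$ for each $u\in U$.
\end{claim}

\begin{proof}
Let $T$ be a subtree that avoids $v$ and meets $U$. If $T$ contains a neighbour of $v$, form $T'$ by attaching $v$ as a leaf. Otherwise $T$ meets a $2$-connected block at $v$. There are then two paths from $v$ to $T$ that meet $T$ only in their last vertices and share no vertex outside $T$ except $v$. Let $p\ge2$ be the length of a shorter one, and form $T'$ by adding this path and the first $p-1$ edges of the other.

We can recover $T$ from $T'$. If $v$ is a leaf of $T'$, delete it. If not, the smaller component of $T'-v$ has order $p-1$, and $T$ is the larger component without its $p-1$ vertices nearest to $v$. Hence $m_0\le a$.

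For each $u\in U$, fix a shortest path from $v$ to $u$. Its unions with the subtrees of $H_u$ containing $u$ are distinct, also for different $u$, so $\sum_ua_u\le a$. Each such union can be enlarged by a second edge at $v$, so $2a_u\le a$.

Finally, let $H'$ arise from $H$ by deleting the vertices of $H_u-u$. Suppose that $A$ subtrees of $H'$ contain both $u$ and $v$, with $\rho'$ edges in total, and that $A'$ contain $v$ but not $u$. Then $a=Aa_u+A'$. The injection in Lemma \ref{lem:basic}, applied to $H'$ with root $u$, shows that $A'\le\rho'$. Counting only the subtrees that contain both $u$ and $v$, and using $a_u\ge\mu_u$, we obtain
\[
a\mu_v\ge Aa_u\mu_u+\rho'a_u\ge(Aa_u+A')\mu_u=a\mu_u.\qedhere
\]
\end{proof}

\begin{lem}
Every connected rooted graph satisfies \eqref{eq:tgen}.
\end{lem}

\begin{proof}
By \eqref{eq:basic}, $3\mu_v-1-r>0$ and $M\le|H|a$. By Claim \ref{claim:general}, \eqref{eq:cs} and induction,
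\begin{gather*}
\sigma_0\le|H|a,\qquad \sum_ut_u\ge-8\sum_u|H_u|a_u\ge-4|H|a,\\
\sum_um_u(r_u-r)\ge\frac{M^2-Mm}a=-\frac{Mm_0}a\ge-|H|a.
\end{gather*}
Since $\mu_v\ge\mu_u$, inserting these into \eqref{eq:rec} gives $t\ge-(3+4+1)|H|a$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CJW}
S.~Cambie, J.~Jooken and S.~Wagner, On the extrema of the mean subtree order of graphs, arXiv:2508.20593.

\bibitem{CM}
B.~Cameron and L.~Mol, On the mean subtree order of graphs under edge addition, \emph{J. Graph Theory} 96 (2021), 403--413.

\bibitem{CJLM}
J.~Chen, X.~Jin, Z.~Li and H.~Ma, Subtree counts and the maximum mean subtree order, arXiv:2609.14355.

\bibitem{CGMV}
A.~J. Chin, G.~Gordon, K.~J. MacPhee and C.~Vincent, Subtrees of graphs, \emph{J. Graph Theory} 89 (2018), 413--438.

\bibitem{J83}
R.~E. Jamison, On the average number of nodes in a subtree of a tree, \emph{J. Combin. Theory Ser. B} 35 (1983), 207--223.

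\bibitem{J84}
R.~E. Jamison, Monotonicity of the mean order of subtrees, \emph{J. Combin. Theory Ser. B} 37 (1984), 70--78.

\bibitem{LXWW}
Z.~Luo, K.~Xu, S.~Wagner and H.~Wang, On the mean subtree order of trees under edge contraction, \emph{J. Graph Theory} 102 (2023), 535--551.

\bibitem{V}
A.~Vince, A lower bound on the average size of a connected vertex set of a graph, arXiv:2103.15174.

\bibitem{W}
R.~Wang, On the difference of mean subtree orders under edge contraction, arXiv:2310.17757.

\end{thebibliography}

\end{document}
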